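\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\IN{\mathbb{N}}
\def\IQ{\mathbb{Q}}
\def\IR{\mathbb{R}}
\def\In{\subseteq}
\def\eps{\varepsilon}
\def\RCA{\mathsf{RCA}}
\def\WKL{\mathsf{WKL}}
\def\ACA{\mathsf{ACA}}
\def\KS{\mathsf{KS}}
\def\CN{\mathsf{C}_{\IN}}
\def\range{\mathrm{range}}
\def\leqW{\leq_{\mathrm{W}}}
\def\equivW{\equiv_{\mathrm{W}}}

\begin{document}

\title{The Strength of the Krein-\v{S}mulian Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Humphreys and Simpson proved the Krein-\v{S}mulian theorem for separable Banach
spaces in $\ACA_0$, and in 1999 Simpson listed its exact strength as an open problem
of reverse mathematics. We solve this problem: over $\RCA_0$ the theorem is equivalent
to weak K\H{o}nig's lemma. The equivalence holds for each single infinite-dimensional
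space, and already for linear subspaces of its dual. The upper bound comes from a
one-step version of the theorem that is applied in an infinite loop. For the space
$\ell^1$ the equivalence persists for located subspaces, whereas the version for
separably closed sets is equivalent to $\ACA_0$. In contrast to these results, the
associated separation problem has computable solutions for all computable instances,
and from dimension two onwards it is Weihrauch equivalent to choice on the natural numbers.
\end{abstract}

\section{Introduction}

The Krein-\v{S}mulian theorem~\cite{KS40} is the standard tool for showing that a
convex set of functionals is weak-$*$ closed. For linear subspaces it goes back to
Banach~\cite{Ban32}. All Banach spaces in this article are real and separable, and
$B_n$ denotes the closed ball of radius $n$ around $0$ in the dual space $X^*$.

\begin{theorem}[Krein-\v{S}mulian]
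\label{thm:KS}
Let $X$ be a Banach space and let $C\In X^*$ be convex. If $C\cap B_n$ is weak-$*$
closed for every $n\in\IN$, then $C$ is weak-$*$ closed.
\end{theorem}

Sets with weak-$*$ closed intersections $C\cap B_n$ are called {\em bounded-weak-$*$ closed}.
Humphreys and Simpson~\cite{HS96} brought these notions into reverse
mathematics~\cite{Sim09}. They showed that the existence of weak-$*$ closures requires
$\Pi^1_1$--comprehension, and on the way they obtained the following bound.

\begin{theorem}[Humphreys and Simpson 1996]
$\ACA_0$ proves the Krein-\v{S}mulian theorem.
\end{theorem}

The exact strength of the theorem is one of the two problems on Banach spaces in
Simpson's list~\cite[Section~2]{Sim99}; see also Friedman and Simpson~\cite{FS00}.
To our knowledge, no better upper bound and no reversal has appeared since.
Our main result is the answer.

\begin{theorem}
\label{thm:main}
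Over $\RCA_0$, the Krein-\v{S}mulian theorem is equivalent to weak K\H{o}nig's lemma ($\WKL$).
\end{theorem}

Our approach comes from recent work of Brattka and Sorg~\cite{BS26} on the Hahn-Banach
theorem. That theorem is equivalent to $\WKL$ by results of Brown and Simpson~\cite{BS86}
and of Gherardi and Marcone~\cite{GM09}. Brattka and Sorg obtain the upper bound by
running a one-step theorem, which amounts to the intermediate value theorem, in an
infinite loop. For the lower bound they keep the space fixed and store a separation
problem in a subspace that consists of one tilted line in each of infinitely many
planes. We adapt both halves of this method and arrive at the following sharper
form of Theorem~\ref{thm:main}.

\begin{theorem}[$\RCA_0$]
\label{thm:fixed}
For every infinite-dimensional Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $\WKL$.
\item Every convex bounded-weak-$*$ closed $C\In X^*$ is of the form
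$\{g:(\forall i)\;g(x_i)\leq\gamma_i\}$ for a sequence $(x_i,\gamma_i)_{i\in\IN}$ in $X\times\IQ$.
\item Every convex bounded-weak-$*$ closed $C\In X^*$ is weak-$*$ closed.
\item Every bounded-weak-$*$ closed linear subspace of $X^*$ is weak-$*$ closed.
\end{enumerate}
For finite-dimensional $X$, statements 3 and 4 hold without $\WKL$.
\end{theorem}

We prove the upper bound in Section~\ref{sec:one-step} and the reversal in
Section~\ref{sec:fixed}. The one-step theorem rests on a minimax lemma. A minimax
proof of the classical Theorem~\ref{thm:KS} was given by Rodrigues and
Simons~\cite{RS88}, and we claim no novelty for this connection.

The strength of a theorem on closed sets can depend on how these are given.
For instance, Humphreys and Simpson~\cite{HS99} showed that separating convex subsets
of $X$ by a functional is equivalent to $\WKL_0$ for open sets and to $\ACA_0$ for
separably closed sets. In Section~\ref{sec:located} we treat the other standard ways
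of presenting the sets $C\cap B_n$.

\begin{theorem}
\label{thm:codes}
Over $\RCA_0$, the Krein-\v{S}mulian theorem for closed and located sets is equivalent
to $\WKL_0$, and the theorem for separably closed sets is equivalent to $\ACA_0$.
Both reversals hold for linear subspaces and $X=\ell^1$.
\end{theorem}

Unlike the reversals for the Hahn-Banach theorem, our reversals to $\WKL$ cannot come
from a computable instance without computable solutions. Let $\KS_X$ be the problem
of finding a vector that separates a functional from a non-empty convex
bounded-weak-$*$ closed set. In Section~\ref{sec:Weihrauch} we show that its Weihrauch
degree is that of choice on the natural numbers, which is incomparable with $\WKL$~\cite{BGP21}.

\begin{theorem}
\label{thm:Weihrauch}
$\KS_X\equivW\CN$ for every computable Banach space $X$ of dimension at least two.
In particular, computable instances have computable solutions.
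\end{theorem}

We therefore use the failure of $\WKL$ to make the {\em hypothesis} of the theorem true.
In Section~\ref{sec:fixed}, a set that ought to be a union of many lines becomes a
linear subspace because the slopes of these lines do not exist.
Figure~\ref{fig:results} collects the results on subsystems of second-order arithmetic.

\begin{figure}[htb]
\centering
\begin{tabular}{l|l|l}
space $X$ & sets $C\cap B_n$ & strength\\\hline
finite-dimensional & closed & $\RCA_0$\\
any infinite-dimensional space, or all spaces & closed & $\WKL_0$\\
$\ell^1$, or all spaces & closed and located & $\WKL_0$\\
$\ell^1$, or all spaces & separably closed & $\ACA_0$
\end{tabular}
\caption{The strength of the Krein-\v{S}mulian theorem.}
\label{fig:results}
\end{figure}

\section{Reverse Mathematics and the Krein-\v{S}mulian Theorem}
\label{sec:RM}

Our framework is that of \cite{Sim09} and \cite{HS96}. A Banach space $X$ is the
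completion of a countable vector space $A$ over $\IQ$ with respect to a seminorm.
A functional $g\in X^*$ is given by its values on $A$ and a bound. Sequences of
functionals come with sequences of bounds. The norm of $g$ need not exist, and
$\|g\|\leq r$ abbreviates $(\forall a\in A)\;|g(a)|\leq r\|a\|$.
We call $X$ {\em finite-dimensional} if it is spanned by finitely many vectors.

We view $B_n=\{g:\|g\|\leq n\}$ as a closed subset of the compact metric space
$\prod_{a\in A}[-nm_a,nm_a]$, where the $m_a\geq\|a\|$ are integers. A {\em closed}
subset of $B_n$ is given by an enumeration of basic open sets that exhaust its
complement. A {\em separably closed} subset is empty or given as the closure of a
sequence, and a non-empty set is {\em located} if its distance function exists~\cite{GS00}.

\begin{definition}[Closed sets in the dual space]
\label{def:closed}
\rm
Let $X$ be a Banach space.
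\begin{enumerate}
\item A {\em bounded-weak-$*$ closed} set $C\In X^*$ is a sequence of closed sets
$C_n\In B_n$ such that $C_m=C_n\cap B_m$ for $m<n$. We write $g\in C$ if $g\in C_n$ for some $n$.
\item Such a set is {\em weak-$*$ closed} if every $f\in X^*$ with $f\notin C$ has a
{\em weak-$*$ neighborhood}
\[U(f;x_0,\dots,x_{k-1}):=\{g\in X^*:(\forall i<k)\;|g(x_i)-f(x_i)|\leq1\},\]
with $x_0,\dots,x_{k-1}\in X$, that is disjoint from $C$.
\end{enumerate}
\end{definition}

Convexity and linearity of $C$ have their usual meaning. One could also ask for a code
of the complement of $C$ as a union of weak-$*$ open sets. By statement~2 of
Theorem~\ref{thm:fixed} this does not change the strength.

We need the following facts from \cite[III.1.3, IV.1.2, IV.1.5, IV.1.7, IV.4.4]{Sim09}.

\begin{proposition}
\label{prop:facts}
\begin{enumerate}
\item $\WKL_0$ proves that every cover of a closed subset of $B_n$ by a sequence of
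open sets has a finite subcover. For a sequence of such closed sets $K_i$, it proves
that $K_i=\varnothing$ is equivalent to a $\Sigma^0_1$--formula in $i$.
\item Over $\RCA_0$, $\WKL$ is equivalent to the statement that every cover of $[0,1]$
by a sequence of open intervals has a finite subcover.
\item Over $\RCA_0$, $\WKL$ is equivalent to the statement that any two injections
$p,q:\IN\to\IN$ with disjoint ranges have a separating set, i.e., a set $S$ with
$\range(p)\In S$ and $S\cap\range(q)=\varnothing$.
\item Over $\RCA_0$, $\ACA_0$ is equivalent to the existence of the range of every
injection $\nu:\IN\to\IN$.
\end{enumerate}
\end{proposition}

In the first item the radius may depend on $i$, as one sees by rescaling.

In $\RCA_0$ we have bounded $\Sigma^0_1$--comprehension~\cite[II.3.9]{Sim09} and
$\Sigma^0_1$--bounding. Hence, for every injection $\nu$ and every $m$, there is an $s$
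such that $\nu(t)>m$ for all $t\geq s$. Infinite loops are available in the following form.

\begin{lemma}[Infinite loops, $\RCA_0$]
\label{lem:loop}
Let $\theta,\eta$ be $\Sigma^0_1$--formulas such that
\[(\forall k,u)\;\bigl(\theta(k,u)\to(\exists v)\,(\eta(k,u,v)\wedge\theta(k+1,v))\bigr).\]
If $\theta(0,u_0)$ holds, then there is a sequence $(u_k)_k$ of numbers with
$\theta(k,u_k)$ and $\eta(k,u_k,u_{k+1})$ for all $k$. Such sequences can be obtained
simultaneously for a sequence of initial values and number parameters.
\end{lemma}
\begin{proof}
In each step we search for the least tuple consisting of $v$ and witnesses for the two
formulas. By $\Sigma^0_1$--induction every step terminates, and the result exists by
$\Delta^0_1$--comprehension.
\qed
\end{proof}

Finally, we record that bounded-weak-$*$ closed sets are norm closed.

\begin{lemma}[$\RCA_0$]
\label{lem:norm}
Let $C\In X^*$ be bounded-weak-$*$ closed and $f\notin C$. Then there is a rational
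$\rho>0$ such that for every $g\in C$ there is a $b\in A$ with $\|b\|<1$ and $(g-f)(b)<-\rho$.
\end{lemma}
\begin{proof}
Let $f\in B_M$. Since $f\in B_{M+1}\setminus C_{M+1}$, there are a finite $F\In A$ and
an $\eps>0$ such that no $g\in C_{M+1}$ satisfies $|(g-f)(a)|<\eps$ for all $a\in F$.
Choose $\rho\in(0,1]$ with $\rho\|a\|<\eps$ for all $a\in F$. Then $\|g-f\|\leq\rho$
fails for every $g\in C$. So $|(g-f)(a)|>\rho\|a\|$ for some $a\in A$, and a rational
multiple of $a$ serves as $b$.
\qed
\end{proof}

\section{The One-Step Krein-\v{S}mulian Theorem}
\label{sec:one-step}

We will construct a separating vector by handling one ball after the other. On a single
ball we use the following minimax lemma. Its proof is a version of Kneser's
argument~\cite{Kne52}, arranged so that it needs only $\Sigma^0_1$--induction.
Like the one-step Hahn-Banach theorem in~\cite{BS26}, it comes down to the
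connectedness of $[0,1]$.

\begin{lemma}[$\WKL_0$]
\label{lem:minimax}
Let $K\In B_n$ be closed and convex, let $f\in X^*$, $a\in A$ and $\gamma,\delta\in\IQ$
with $\delta>0$. Suppose that for every $g\in K$ there is a $b\in A$ with
$\|b-a\|<\delta$ and $(g-f)(b)<\gamma$. Then a single such $b$ works for all $g\in K$.
\end{lemma}
\begin{proof}
The function $\varphi(g,b):=(g-f)(b)-\gamma$ is affine in each argument.
We start with the case of two vectors.

{\em Claim.} Let $K'\In B_n$ be closed and convex and let $b_0,b_1\in A$ be such that
every $g\in K'$ satisfies $\varphi(g,b_0)<0$ or $\varphi(g,b_1)<0$. Put
$b_\lambda:=(1-\lambda)b_0+\lambda b_1$. Then there is a rational $\lambda\in[0,1]$
with $\varphi(g,b_\lambda)<0$ for all $g\in K'$.

For $i\in\{0,1\}$ and $\lambda\in[0,1]$ we write $\lambda\in U_i$ if
$\varphi(g,b_\lambda)<0$ for all $g\in K'$ with $\varphi(g,b_i)\geq0$.
Then $1\in U_0$ and $0\in U_1$. By Proposition~\ref{prop:facts}, membership in $U_i$ is
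$\Sigma^0_1$ for rational $\lambda$. If $\lambda\in U_i$, then compactness yields a $k$
such that even $\varphi(g,b_\lambda)<-2^{-k}$ for all the $g$ in question. Hence $U_i$
contains a neighborhood of $\lambda$ in $[0,1]$.

Every $\lambda\in[0,1]$ lies in $U_0$ or in $U_1$. Otherwise there are $g_0,g_1\in K'$
with $\varphi(g_i,b_\lambda)\geq0$ and $\varphi(g_i,b_i)\geq0$, and thus
$\varphi(g_i,b_{1-i})<0$. The affine function $\varphi(\cdot,b_0)-\varphi(\cdot,b_1)$ is
then positive at $g_0$ and negative at $g_1$, so it vanishes at a convex combination
$h\in K'$ of these two points. This gives
$\varphi(h,b_0)=\varphi(h,b_1)=\varphi(h,b_\lambda)\geq0$, contrary to the assumption.

Suppose that no rational lies in both $U_0$ and $U_1$. Then the set of rationals in $U_0$
exists by $\Delta^0_1$--comprehension. Bisection yields a real that is a limit of
rationals outside $U_0$ and also of rationals outside $U_1$. This real lies in neither
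set, which is impossible. So there is a rational $\lambda\in U_0\cap U_1$. It proves the
claim, because $\varphi(g,b_\lambda)\geq0$ implies $\varphi(g,b_i)\geq0$ for some $i$.

Now, by compactness, there are $c_0,\dots,c_m\in A$ with $\|c_i-a\|<\delta$ such that
every $g\in K$ satisfies $\varphi(g,c_i)<0$ for some $i\leq m$. For $j\leq m$ let
\[K_j:=\{g\in K:\varphi(g,c_i)\geq0\text{ for all $i$ with $j<i\leq m$}\}.\]
Consider the statement that some $b\in A$ with $\|b-a\|<\delta$ satisfies
$\varphi(g,b)<0$ for all $g\in K_j$. It is $\Sigma^0_1$ in $j$ by
Proposition~\ref{prop:facts}. It holds for $j=0$ with $b=c_0$. It passes from $j$ to
$j+1$ by the claim, applied to $K_{j+1}$, $b$ and $c_{j+1}$. Hence it holds for $K_m=K$.
\qed
\end{proof}

Let $C\In X^*$ be convex and bounded-weak-$*$ closed. For $a\in A$, $\gamma\in\IQ$ and
$R\in\IN$ we define
\[V(a,\gamma,R):\iff(\forall g\in C_R)\;g(a)<\gamma.\]
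This is a $\Sigma^0_1$--condition in $\WKL_0$. The next result says that an inequality
that holds on a large ball extends to any other ball after a small change of $a$.
The size of the change does not depend on the new radius, and $\gamma$ stays the same.

\begin{theorem}[One-step Krein-\v{S}mulian theorem, $\WKL_0$]
\label{thm:one-step}
Let $C_N\neq\varnothing$ and $R>N$, and let $\delta>0$ be rational. Suppose that
$V(a,\gamma,R)$ holds and that
\[\gamma+N\|a\|\leq\delta(R-N).\]
Then for every $R'\in\IN$ there is a $b\in A$ with $\|b-a\|<\delta$ and $V(b,\gamma,R')$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:minimax} with $K=C_{R'}$ and $f=0$, it suffices to find for each
$g\in C$ some $b\in A$ with $\|b-a\|<\delta$ and $g(b)<\gamma$. Suppose that there is
none for some $g\in C$. Then $d:=g(a)-\gamma\geq0$, and $|g(y)|\leq d$ for all $y\in A$
with $\|y\|<\delta$. Thus $\|g\|\leq d/\delta$. Pick $g_0\in C_N\In C_R$ and put
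$c:=\gamma-g_0(a)$. Then $0<c\leq\delta(R-N)$. The functional
\[h:=\frac{d}{c+d}\,g_0+\frac{c}{c+d}\,g\]
belongs to $C$ and satisfies $\|h\|\leq N+c/\delta\leq R$. So $h\in C_R$.
But $h(a)=\gamma$, which contradicts $V(a,\gamma,R)$.
\qed
\end{proof}

If the radii grow geometrically, then the changes are summable at a known rate.
An infinite loop therefore produces a point of $X$.

\begin{proposition}[$\WKL_0$]
\label{prop:upper}
Let $X$ be a Banach space and let $C\In X^*$ be convex and bounded-weak-$*$ closed.
Then there is a sequence $(x_i,\gamma_i)_i$ in $X\times\IQ$ with
$C=\{g\in X^*:(\forall i)\;g(x_i)\leq\gamma_i\}$.
\end{proposition}
\begin{proof}
If $C$ is empty, we take $x_i=0$ and $\gamma_i=-1$. Otherwise we fix $N$ with
$C_N\neq\varnothing$ and put
\[R(M,k):=N+2^{k+1}(M+2N).\]
We call $(a,\gamma,M,j)\in A\times\IQ\times\IN\times\IN$ a {\em seed} if $M\geq1$,
$\|a\|<1$, $\gamma\leq M$ and $V(a,\gamma,R(M,j))$. This is a $\Sigma^0_1$--condition,
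and $(0,1,1,0)$ satisfies it. Hence the seeds can be enumerated.

For a given seed let $\theta(k,b)$ be the $\Sigma^0_1$--formula
\[\|b\|<2-2^{-k}\;\wedge\;V(b,\gamma,R(M,j+k)).\]
Then $\theta(0,a)$ holds. If $\theta(k,b)$ holds and $\delta:=2^{-j-k-1}$, then
\[\gamma+N\|b\|\leq M+2N=\delta(R(M,j+k)-N).\]
So Theorem~\ref{thm:one-step} provides a $b'\in A$ with $\|b'-b\|<\delta$ and
$\theta(k+1,b')$. By Lemma~\ref{lem:loop} we obtain, simultaneously for all seeds,
sequences $(a_k)_k$ with $a_0=a$, $\theta(k,a_k)$ and $\|a_{k+1}-a_k\|<2^{-j-k-1}$.
Let $x\in X$ be the limit of $(a_k)_k$. Every $g\in C$ lies in $C_{R(M,j+k)}$ for all
large $k$. Therefore
\begin{equation}
\label{eq:limit}
\|x-a\|\leq2^{-j}\quad\text{and}\quad g(x)\leq\gamma\text{ for all }g\in C.
\end{equation}
Let $(x_i,\gamma_i)$ be the pair $(x,\gamma)$ that belongs to the $i$--th seed.

It remains to show that each $f\notin C$ violates one of these inequalities.
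Choose $M\geq1$ with $f\in B_M$, choose $\rho$ by Lemma~\ref{lem:norm}, and choose $j$
with $M2^{-j}\leq\rho/2$. By Lemma~\ref{lem:minimax} there is an $a\in A$ with $\|a\|<1$
and $g(a)<f(a)-\rho$ for all $g\in C_{R(M,j)}$. Let $\gamma$ be a rational with
$f(a)-\rho<\gamma<f(a)-\rho/2$. Then $(a,\gamma,M,j)$ is a seed and
\begin{equation}
\label{eq:gap}
f(a)-M2^{-j}>\gamma.
\end{equation}
By (\ref{eq:limit}) and (\ref{eq:gap}), its limit $x$ satisfies $f(x)>\gamma$.
\qed
\end{proof}

A set of this form is weak-$*$ closed, provably in $\RCA_0$: if $f(x_i)>\gamma_i+\eps$
with $\eps>0$, then $U(f;x_i/\eps)$ is disjoint from it.

\begin{corollary}
\label{cor:upper}
$\WKL_0$ proves the Krein-\v{S}mulian theorem.
\end{corollary}

\section{The Krein-\v{S}mulian Theorem for a Fixed Space}
\label{sec:fixed}

For the reversal we need infinitely many independent planes in $X^*$. In $\ell^1$,
$\ell^2$ or $c_0$ the unit vectors supply them. In general we have to find them without
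the Hahn-Banach theorem. We use Mazur's category argument~\cite{Maz33} for points at
which the norm is differentiable.

\begin{lemma}[$\RCA_0$]
\label{lem:biorthogonal}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X$ is finite-dimensional, then there are $a_j\in A$ and $\lambda_j\in X^*$
for $j<n$ with $y=\sum_{j<n}\lambda_j(y)a_j$ for all $y\in X$.
\item Otherwise there are sequences $(e_n)_n$ in $X$ and $(e_n^*)_n$ in $X^*$ with
$e_n^*(e_n)=1$ and $e_n^*(e_m)=0$ for $m\neq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct a sequence $(\psi_k)_k$ in $B_1$ that separates the points of $X$.
For $x\in X$, $a\in A$ and rational $t>0$ let $D_t(x,a):=(\|x+ta\|-\|x\|)/t$. By convexity
of the norm, the intervals $[-D_t(x,-a),D_t(x,a)]\In[-\|a\|,\|a\|]$ are non-empty and
shrink as $t$ decreases. The sets
\[O_{a,j}:=\{x\in X:(\exists t)\;D_t(x,a)+D_t(x,-a)<2^{-j}\}\]
form a sequence of open sets. They are dense. Indeed, for $x_i:=x+ita$ we have
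\[\sum_{i=1}^m\bigl(D_t(x_i,a)+D_t(x_i,-a)\bigr)=D_t(x_m,a)-D_t(x_0,a)\leq2\|a\|.\]
So for $m>2^{j+1}\|a\|$ one of $x_1,\dots,x_m$ lies in $O_{a,j}$, however small $t$ is.
The nested ball proof of the Baire category theorem~\cite[II.5.8]{Sim09}, started in all
basic balls simultaneously, gives a dense sequence $(z_k)_k$ in $\bigcap_{a,j}O_{a,j}$.

The limits $\psi_k(a):=\lim_{t\to0}D_t(z_k,a)$ exist uniformly in $k$ and $a$, since we can
search for short intervals. Each $\psi_k$ is odd and positively homogeneous. It is also
subadditive, as $D_t(x,a+b)\leq D_{2t}(x,a)+D_{2t}(x,b)$. Hence it is linear and belongs to
$B_1$. The choice $t=1$ gives $\psi_k(y)\geq\|z_k\|-\|z_k-y\|$ for $y\in A$, and thus for
$y\in X$. So $\psi_k(y)>0$ whenever $\|z_k-y\|<\|y\|/2$.

We call a finite list $(a_i,k_i)_{i<n}$ in $A\times\IN$ {\em good} if the matrix
$(\psi_{k_i}(a_j))_{i,j<n}$ has a non-zero determinant. This is a $\Sigma^0_1$--condition,
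and the empty list is good. For a good list, the inverse matrix defines a bounded
projection $Q_n$ onto the span of $a_0,\dots,a_{n-1}$ with kernel
$\bigcap_{i<n}\ker\psi_{k_i}$. It has the form $Q_ny=\sum_{j<n}\lambda_j(y)a_j$ with
$\lambda_j\in X^*$.

If $Q_n$ is the identity for some good list, then the conclusion of 1 holds and $X$ is
finite-dimensional. Otherwise every good list has a good extension. To see this, choose
$a_n\in A$ with $e_n:=a_n-Q_na_n\neq0$ and $k_n$ with $\psi_{k_n}(e_n)\neq0$. The
determinant is then multiplied by $\psi_{k_n}(e_n)$. Lemma~\ref{lem:loop} gives an infinite
list, and we put
\[e_n^*(y):=\psi_{k_n}(y-Q_ny)/\psi_{k_n}(e_n).\]
For $m<n$ we have $Q_ne_m=e_m$, for $m\geq n$ we have $Q_ne_m=0$, and for $m>n$ we have
$\psi_{k_n}(e_m)=0$. So the conclusion of 2 holds. In this case $X$ is not spanned by any
$m$ vectors, since a non-trivial linear combination of $e_0^*,\dots,e_m^*$ vanishes on them.
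\qed
\end{proof}

\begin{corollary}[$\RCA_0$]
\label{cor:finite}
If $X$ is finite-dimensional, then every bounded-weak-$*$ closed $C\In X^*$ is weak-$*$ closed.
\end{corollary}
\begin{proof}
Let $f\notin C$ and let $\rho$ be as in Lemma~\ref{lem:norm}. Choose $c>0$ with
$\sum_{j<n}|\lambda_j(y)|\leq c\|y\|$ for all $y$, and put $x_j:=(c/\rho)a_j$. Every
$g\in U(f;x_0,\dots,x_{n-1})$ satisfies $\|g-f\|\leq\rho$ and thus $g\notin C$.
\qed
\end{proof}

For subspaces, a weak-$*$ neighborhood can be replaced by a single vector.

\begin{lemma}[$\RCA_0$]
\label{lem:vector}
Let $(g_t)_t$ be a sequence in $X^*$ and $f\in X^*$. If $U(f;x_0,\dots,x_{k-1})$ contains no
finite linear combination of the $g_t$, then there is an $x\in X$ with $f(x)=1$ and
$g_t(x)=0$ for all $t$.
\end{lemma}
\begin{proof}
Let $\Phi(g):=(g(x_i))_{i<k}\in\IR^k$. Consider the $\Sigma^0_1$--statement that some $d$ of
the vectors $\Phi(g_t)$ have a positive Gram determinant. It holds for $d=0$ and fails for
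$d=k+1$. By $\Sigma^0_1$--induction it holds for some $d$ and fails for $d+1$. Fix $d$ such
vectors. The inverse of their Gram matrix defines the orthogonal projection $\pi$ onto their
span. Adjoining a vector $z$ multiplies the Gram determinant by $\|z-\pi z\|_2^2$. Hence
$\pi\Phi(g_t)=\Phi(g_t)$ for all $t$.

By assumption $c:=\Phi(f)-\pi\Phi(f)\neq0$. The vector $x:=\|c\|_2^{-2}\sum_{i<k}c_ix_i$
satisfies $g(x)=\langle c,\Phi(g)\rangle/\|c\|_2^2$ for all $g\in X^*$, and so it is as required.
\qed
\end{proof}

We now come to the main construction. As in~\cite{BS26}, each number $n$ is assigned a
plane that carries a slightly tilted line. Two-dimensional constructions of this kind
occur already in~\cite{BS86,GM09,Ish90}. Here the line must be absent at first and appear
only when $n$ is enumerated, although a code for a closed set can only remove points.
We achieve this by keeping a shrinking family of lines in reserve. At each stage some
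line is left, but no line is left forever.

\begin{proposition}[$\RCA_0$]
\label{prop:lower}
Suppose that $\WKL$ fails and that $X$ is infinite-dimensional. Then $X^*$ has a
bounded-weak-$*$ closed linear subspace that is not weak-$*$ closed.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:facts} there is a cover of $[0,1]$ by open intervals $(J_t)_t$
without a finite subcover. After refining it we can assume that all endpoints are
rational. The sets $K_s:=[0,1]\setminus\bigcup_{t<s}J_t$ are non-empty finite unions of
closed rational intervals. They decrease, and no real lies in all of them.
Let $r_s:=\min K_s\in\IQ$.

There are also injections $p,q$ with disjoint ranges and without a separating set.
We define an injection $\nu$ by $\nu(2t):=p(t)$ and $\nu(2t+1):=q(t)$, and we put
\[N_s:=\{\nu(t):t<s\},\qquad
P_{n,s}:=\begin{cases}
\{r_t\} & \text{if $n=\nu(t)$ with $t<s$,}\\
K_s & \text{if $n\notin N_s$.}
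\end{cases}\]
By relabeling and rescaling the system of Lemma~\ref{lem:biorthogonal} we obtain vectors
$w,u_n,v_n$ with biorthogonal functionals $w^*,u_n^*,v_n^*$ such that
\[\|u_n\|\leq2^{-n}\quad\text{and}\quad\|v_n^*\|\leq2^{-n}.\]
Let $w_s:=w+\sum_{t<s}(-1)^tu_{\nu(t)}$. We define $L$ as the set of all $g\in X^*$ with
\begin{align}
g(v_n)&\in g(u_n)\cdot P_{n,s} &&\text{for all $n,s$,}\label{eq:lines}\\
|g(w_s)|&\leq\sum\nolimits_{n\notin N_s}|g(u_n)| &&\text{for all $s$.}\label{eq:slack}
\end{align}

{\em $L$ is bounded-weak-$*$ closed.} Condition (\ref{eq:lines}) says that
$\min_{r\in P_{n,s}}|g(v_n)-rg(u_n)|=0$, and this minimum is an explicit Lipschitz function
of $(g(u_n),g(v_n))$. On $B_m$ the series in (\ref{eq:slack}) is dominated by
$\sum_nm2^{-n}$, and $|g(x)-g(a)|\leq m\|x-a\|$ holds for $x\in X$ and $a\in A$. So all
quantities involved can be computed to any precision from finitely many coordinates of
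$g\in B_m$. We can therefore enumerate basic open sets that exhaust $B_m\setminus L$,
uniformly in $m$. The conditions do not mention $m$, so the sets $L_m:=L\cap B_m$ satisfy
Definition~\ref{def:closed}.

{\em $L$ is a linear subspace.} If $n=\nu(t)$, then $r_t\in P_{n,s}$ for all $s$, and
$P_{n,s}=\{r_t\}$ for $s>t$. If $n\notin\range(\nu)$ and $g(u_n)\neq0$, then
(\ref{eq:lines}) would put the real $g(v_n)/g(u_n)$ into every $K_s$. Hence
(\ref{eq:lines}) is equivalent to the linear condition
\begin{equation}
\label{eq:lines2}
\begin{aligned}
&g(v_{\nu(t)})=r_t\,g(u_{\nu(t)}) &&\text{for all $t$, and}\\
&g(u_n)=g(v_n)=0 &&\text{for all $n\notin\range(\nu)$.}
\end{aligned}
\end{equation}
For $g$ that satisfy (\ref{eq:lines2}), condition (\ref{eq:slack}) is equivalent to the
linear condition
\begin{equation}
\label{eq:slack2}
\lim_{s\to\infty}g(w_s)=0,
\end{equation}
where no rate of convergence is required. Indeed, let $g\in B_m$. Given $k$, for all large
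$s$ every $n\leq k$ in $\range(\nu)$ lies in $N_s$. The right-hand side of (\ref{eq:slack})
is then at most $m2^{-k}$. So (\ref{eq:slack}) implies (\ref{eq:slack2}). Conversely,
$|g(w_s)-g(w_{s'})|\leq\sum_{n\notin N_s}|g(u_n)|$ holds for all $s'\geq s$, and so
(\ref{eq:slack2}) implies (\ref{eq:slack}).

{\em $L$ is not weak-$*$ closed.} We have $w^*\notin L$, since $w^*(w_s)=1$ for all $s$.
The functionals
\[g_t:=u_{\nu(t)}^*+r_tv_{\nu(t)}^*-(-1)^tw^*\]
satisfy (\ref{eq:lines2}) and $g_t(w_s)=0$ for $s>t$. So all their finite linear
combinations lie in $L$. Suppose that $L$ is weak-$*$ closed. By Lemma~\ref{lem:vector}
there is an $x\in X$ with $w^*(x)=1$ and $g_t(x)=0$ for all $t$. Thus
\[|u_{\nu(t)}^*(x)-(-1)^t|=|r_tv_{\nu(t)}^*(x)|\leq2^{-\nu(t)}\|x\|.\]
Choose $k$ with $2^{-k}\|x\|\leq\frac12$ and a sequence of rationals $c_n$ with
$|c_n-u_n^*(x)|<\frac12$. For $n\geq k$ we obtain $c_n>0$ if $n\in\range(p)$, and $c_n<0$ if
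$n\in\range(q)$. The set
\[S:=\{n<k:n\in\range(p)\}\cup\{n\geq k:c_n>0\}\]
exists by bounded $\Sigma^0_1$--comprehension and $\Delta^0_1$--comprehension. It is a
separating set for $p$ and $q$, which is a contradiction.
\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:fixed}. The implication from 1 to 2 is
Proposition~\ref{prop:upper}, and the one from 2 to 3 was noted after it. Statement 4 is a
special case of 3, and it implies 1 by Proposition~\ref{prop:lower}. The finite-dimensional
case is Corollary~\ref{cor:finite}. Theorem~\ref{thm:main} follows from
Corollary~\ref{cor:upper} and the case $X=\ell^1$.

\section{The Krein-\v{S}mulian Theorem for Located Subspaces}
\label{sec:located}

The reserve of lines in Proposition~\ref{prop:lower} exploits that closed sets carry only
negative information. We now give a second reversal, in which the sets $L\cap B_n$ also come
with distance functions and dense sequences. Following the strategy of~\cite{BS26}, we build
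the example over an auxiliary space and transport it isometrically to a fixed one, here to
$\ell^\infty=(\ell^1)^*$. The role of the coordinate $0$ is modeled on Mazurkiewicz's
example~\cite{Maz30} of a weak-$*$ sequential closure that is not closed. The proof of the
isometry uses the majority argument of Jockusch and Soare~\cite{JS72}.

In this section $e_j$ and $e_j^*$ are the unit vectors and coordinate functionals of
$\ell^1$, and $A$ is the rational span of the $e_j$.

\begin{proposition}[$\RCA_0$]
\label{prop:located}
If $\WKL$ fails, then there is a bounded-weak-$*$ closed linear subspace $L\In(\ell^1)^*$
that is not weak-$*$ closed and such that the sets $L_n$ are located and separably closed,
uniformly in $n$.
\end{proposition}
\begin{proof}
Let $p,q$ be injections with disjoint ranges and without a separating set. The clopen sets
\[Z_s:=\{z\in2^\IN:(\forall t<s)\;(z(p(t))=1\wedge z(q(t))=0)\}\]
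are non-empty and decreasing. Let $E$ be the rational span of the characteristic functions
of the cylinders $\{k\}\times\sigma2^\IN$ in $\IN\times2^\IN$, where $\sigma$ is a binary word.
Let $Y$ be the completion of $E$ in the maximum norm. We enumerate as $(y_j,s_j)_{j\geq1}$
all pairs $(y,s)\in E\times\IN$ with
\[\|y\|\leq1\quad\text{and}\quad|y|\leq4^{-k}\text{ on $\{k\}\times Z_s$ for every $k$.}\]
This condition is decidable. Every element of $E$ is a rational multiple of some $y_j$ with
$j\geq1$. Let $y_0\in Y$ be the function $y_0(k,z):=2^{-k}$, and let $T:\ell^1\to Y$ be the
linear contraction with $Te_j=y_j$. We define the closed sets
\[L_n:=\{g\in B_n:(\forall a\in A)\;|g(a)|\leq n\|Ta\|\}.\]
Since $E\In T(A)$, each $g\in L_n$ determines a $\mu\in Y^*$ by $\mu(Ta)=g(a)$. Thus
\begin{equation}
\label{eq:Ln}
L_n=\{\mu\circ T:\mu\in Y^*,\ \|\mu\|\leq n\}.
\end{equation}

{\em If $\mu\in Y^*$ and $\|\mu\circ T\|\leq m$, then $\|\mu\|\leq m$.} Otherwise there are
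$y\in E$ with $\|y\|=1$ and a rational $\eps>0$ with $\mu(y)>m+3\eps$. For clopen $W\In2^\IN$
let $y_W\in E$ agree with $y$ on $\IN\times W$ and vanish elsewhere. The function
$\kappa(W):=\mu(y_W)$ is finitely additive. For $W=2^\IN\setminus Z_s$ the function $y_W$ is
one of the $y_j$, so that $\kappa(W)\leq m$. Hence $\kappa(Z_s)>3\eps$ for all $s$.

There is an $s$ such that $|\kappa(W)|\leq\eps$ for all $t>s$ and all clopen
$W\In Z_s\setminus Z_t$. If not, then Lemma~\ref{lem:loop} yields $t_0<t_1<\dots$ and clopen
sets $W_i\In Z_{t_i}\setminus Z_{t_{i+1}}$ with $|\kappa(W_i)|>\eps$. These sets are disjoint.
With suitable signs, $\sum_{i\leq l}\pm y_{W_i}$ has norm at most $1$ and $\mu$--value greater
than $l\eps$. For large $l$ this contradicts the boundedness of $\mu$.

Fix such an $s$ and let $G_n:=\{z\in Z_s:z(n)=1\}$. If $n\in\range(q)$, then $G_n$ is
disjoint from $Z_t$ for large $t$, and so $\kappa(G_n)\leq\eps$. If $n\in\range(p)$, then the
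same applies to $Z_s\setminus G_n$, and so $\kappa(G_n)>2\eps$. Rational approximations of the
numbers $\kappa(G_n)$ thus yield a separating set, which is a contradiction.

By (\ref{eq:Ln}) it follows that $L_m=L_n\cap B_m$ for $m<n$. Hence the $L_n$ define a
bounded-weak-$*$ closed set, namely the linear subspace $L=\{\mu\circ T:\mu\in Y^*\}$.

{\em The $L_n$ are located and separably closed.} Let a finite set $F\In A$ and a rational
$\eps>0$ be given. For $a\in F$ choose $h_a\in E$ with $\|Ta-h_a\|<\eps$. Choose finitely many
disjoint cylinders $I$ such that each $h_a$ is a linear combination of their characteristic
functions $\chi_I$. Let $\delta_I\in Y^*$ be the evaluation at some point of $I$. If
$\|\mu\|\leq n$, then $\sum_I|\mu(\chi_I)|\leq n$. We can approximate the numbers $\mu(\chi_I)$
by numbers $c_I$ from a finite rational grid, fixed independently of $\mu$, such that
$\sum_I|c_I|\leq n$ and such that $\mu':=\sum_Ic_I\delta_I$ satisfies $|(\mu-\mu')(h_a)|<\eps$
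for all $a\in F$. Then $\mu'\circ T\in L_n$ and $|(\mu-\mu')(Ta)|<(2n+1)\eps$ for all $a\in F$.

In this way we obtain finite $2^{-k}$--nets of $L_n$ in the product metric, uniformly in $n$
and $k$. Their union is dense in $L_n$, and their distance functions converge at the rate
$2^{-k}$ to that of $L_n$.

{\em $L$ is not weak-$*$ closed.} If $\mu\circ T=e_0^*$, then $\mu$ vanishes on $E$ while
$\mu(y_0)=1$. So $e_0^*\notin L$. Let $x_0,\dots,x_{m-1}\in\ell^1$ be given. Choose first $k$
and then $l$ such that for all $i<m$
\[2^{-k}\|x_i\|\leq\tfrac12\quad\text{and}\quad2^k\sum\nolimits_{j>l}|x_i(j)|\leq\tfrac12.\]
Let $s\geq s_1,\dots,s_l$ and $z\in Z_s$. Put $\mu(y):=2^ky(k,z)$ and $g:=\mu\circ T\in L$.
Then $g(e_0)=1$, $|g(e_j)|\leq2^{-k}$ for $1\leq j\leq l$, and $|g(e_j)|\leq2^k$ for $j>l$.
Hence $g\in U(e_0^*;x_0,\dots,x_{m-1})$.
\qed
\end{proof}

If we keep only the dense sequences, then the theorem becomes stronger.

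\begin{proposition}
\label{prop:separable}
Suppose that the sets $C_n$ in Definition~\ref{def:closed} are given as separably closed sets.
Then the Krein-\v{S}mulian theorem is equivalent to $\ACA_0$ over $\RCA_0$, and so is its
restriction to linear subspaces of $(\ell^1)^*$.
\end{proposition}
\begin{proof}
In $\ACA_0$ we can list the basic open sets that a given sequence avoids. This turns the $C_n$
into closed sets, and Corollary~\ref{cor:upper} applies.

For the reversal let $\nu$ be an injection. We put $w_s:=\sum_{t<s}2^{-\nu(t)}e_t$ and consider
the linear subspace $L:=\{g\in(\ell^1)^*:\lim_sg(w_s)=0\}$. Let $L_n$ be the closure of the
decidable set of all finitely supported rational sequences in $L\cap B_n$.

We show that $L_n=L\cap B_n$. Given $m$, choose $s$ with $\nu(t)>m$ for all $t\geq s$. Every
finitely supported $g\in L\cap B_n$ satisfies $|g(w_{s'})|\leq n2^{-m}$ for all $s'\geq s$.
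These inequalities pass to the closure, so $L_n\In L$. Conversely, let $g\in L\cap B_n$ with
$n\geq1$, and let $0<\lambda<1$. We truncate $\lambda g$ at a large $s$ and round its entries
to rationals. The value of the result at $w_s$ is as small as we like, so a small change of
the entry $0$ gives a finitely supported rational element of $L\cap B_n$. These elements
approximate $g$ in the product metric as $\lambda\to1$.

We have $e_0^*\notin L$, and $L$ contains all finite linear combinations of the functionals
$g_t:=e_t^*-2^{\nu(0)-\nu(t)}e_0^*$. If $L$ is weak-$*$ closed, then Lemma~\ref{lem:vector}
gives an $x\in\ell^1$ with $x(t)=2^{\nu(0)-\nu(t)}$ for all $t$. From the code of $x$ we can
compute, for each $n$, an $s$ with $x(t)<2^{\nu(0)-n}$ for all $t\geq s$. Then
$n\in\range(\nu)$ holds if and only if $n=\nu(t)$ for some $t<s$. So $\range(\nu)$ exists.
\qed
\end{proof}

Theorem~\ref{thm:codes} follows from Corollary~\ref{cor:upper} and
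Propositions~\ref{prop:located} and~\ref{prop:separable}.

\section{The Krein-\v{S}mulian Theorem in the Weihrauch Lattice}
\label{sec:Weihrauch}

We now argue in ordinary mathematics and use the terminology of~\cite{BGP21}. Let $X$ be a
computable Banach space. Functionals and bounded-weak-$*$ closed sets are named by the codes
of Section~\ref{sec:RM}.

\begin{definition}[Krein-\v{S}mulian problem]
\rm
An instance of $\KS_X$ is a non-empty convex bounded-weak-$*$ closed set $C\In X^*$ together
with a functional $f\notin C$. Its set of solutions is
\[\KS_X(C,f):=\{x\in X:\sup\nolimits_{g\in C}g(x)<f(x)\}.\]
\end{definition}

The problem $\CN$ asks for an element of a non-empty subset of $\IN$, given an enumeration of
its complement. It is Weihrauch equivalent to its restriction to singletons~\cite{BGP21}.
The only non-computable step in Section~\ref{sec:one-step} is of this kind.

\begin{proposition}
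\label{prop:bound}
From an instance $(C,f)$ of $\KS_X$ and a number $N$ with $C_N\neq\varnothing$ one can compute
a solution. In particular, $\KS_X\leqW\CN$.
\end{proposition}
\begin{proof}
The balls $B_n$ are uniformly computably compact, so $V(a,\gamma,R)$ is semi-decidable in $C$.
We take a bound $M\geq1$ from the name of $f$ and search for a seed $(a,\gamma,M,j)$ that
satisfies (\ref{eq:gap}). The proof of Proposition~\ref{prop:upper} shows that there is one.
Each step of the loop in that proof is a terminating search, and the limit $x$ is a solution
by (\ref{eq:limit}) and (\ref{eq:gap}). Since $C_N=\varnothing$ is semi-decidable, $\CN$
provides a suitable $N$.
\qed
\end{proof}

\begin{proposition}
$\CN\leqW\KS_X$ if $X$ has dimension at least two.
\end{proposition}
\begin{proof}
Fix $a_0,a_1\in A$ of norm at most $1$ that are linearly independent in $X$. The hyperplane
\[H_k:=\{g\in X^*:g(a_0+ka_1)=(k+1)^2\}\]
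meets $B_n$ only if $k<n$. Let an enumeration of $\IN\setminus\{m\}$ be given. Then
$H_m\cap B_n$ is the union of the sets $H_k\cap B_n$ over those $k<n$ that are never
enumerated. Finite unions of closed sets are computable, so we can compute a name of $H_m$.
Every $x\in\KS_X(H_m,0)$ is non-zero, and $g\mapsto g(x)$ is bounded above on $H_m$. Hence
$x=\alpha(a_0+ma_1)$ with $\alpha\neq0$. The coordinates of $x$ with respect to $a_0,a_1$ can
be computed from $x$, and their quotient is $m$.
\qed
\end{proof}

These two propositions prove Theorem~\ref{thm:Weihrauch}. For linear subspaces we can take
$N=0$ in Proposition~\ref{prop:bound}. So the case that already implies $\WKL$ over $\RCA_0$
is uniformly computable.

\begin{corollary}
For every computable Banach space $X$, the restriction of $\KS_X$ to linear subspaces is computable.
\end{corollary}

\end{document}
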